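\documentclass[10pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Mfor}{\mathbb{M}[\vec{U}]}
\newcommand{\F}{\mathcal{F}}
\newcommand{\oU}{o^{\vec{U}}}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\cf}{cf}
\renewcommand{\qedsymbol}{$\blacksquare$}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Intermediate models of Magidor-Radin forcing: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Benhamou and Gitik proved that each set of ordinals in a Magidor-Radin extension generates the same model as some subset of the generic club, provided that $\oU(\alpha)<\alpha^+$ holds at $\kappa$ and along the club. We give a short proof which uses only the basic properties of the forcing. It works for every coherent sequence, and so answers their questions about $\oU(\kappa)\geq\kappa^+$. We also deduce their theorem on fresh sets in these extensions.
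\end{abstract}

\section{Introduction}

Some forcing notions have only the intermediate models one would expect. A nontrivial intermediate model of a Cohen extension is again a Cohen extension. For Prikry forcing with a normal measure, Gitik, Kanovei and Koepke \cite{GKK} showed that every intermediate model is generated by a subsequence of the Prikry sequence (see also \cite{KK} for subsets of $\kappa$). Benhamou and Gitik extended this to Magidor forcing in \cite{BG0}, to Magidor-Radin forcing with $\oU(\kappa)<\kappa$ in \cite{BG1}, and to $\oU(\kappa)<\kappa^+$ in \cite{BG2}. The last result is the strongest one listed in the recent account in \cite{BTW}, and we know of no other proof of it.

The purpose of this paper is to give a short proof. The argument never looks at the individual measures on $\kappa$, so it needs no bound on their number.

\begin{theorem}\label{main}
Let $\vec{U}$ be any coherent sequence with maximal measurable $\kappa$, and let $G\subseteq\Mfor$ be $V$-generic, with generic club $C_G$. For each set of ordinals $A\in V[G]$ there is $C'\subseteq C_G$ with $V[A]=V[C']$.
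\end{theorem}

This contains Theorems 1.1 and 1.2 of \cite{BG2}. It also answers positively the two questions in Section 7 of that paper about the cases $\oU(\kappa)=\kappa^+$ and $\oU(\kappa)>\kappa^+$. By \cite[Lemma 15.43]{Jech}, it follows that the transitive models of $ZFC$ between $V$ and $V[G]$ are exactly the models $V[C']$ with $C'\subseteq C_G$ in $V[G]$.

The proof in \cite{BG2} develops a canonization theory for functions on fat trees and a strong Prikry property. It merges subsets of $C_G$ by a simultaneous induction on three statements, using the Erd\H{o}s-Rado theorem. To pass beyond subsets of $\kappa$, it proves a chain condition for quotient forcings from a generalization of Galvin's theorem. We use none of these. Our proof rests on one diagonal intersection (Lemma \ref{key}) and has three steps.
\begin{enumerate}
\item If $|A|<\kappa$, close $A$ under a small family of ground model functions. Above some bound, every generator of the closure is a point of $C_G$.
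\item An arbitrary $A$ is the limit of $\kappa$ many approximations, each determined by fewer than $\kappa$ bits of $A$. From some point on, the approximation changes only at points of $C_G$. Hence we may assume that $A\subseteq\kappa$, and that $V[A]$ contains an unbounded subset of $C_G$.
\item If $V[A]$ contains a subset of $C_G$ of size $\kappa$, we code $A$ into its closure by deleting limit points. Otherwise, induction on $\kappa$ shows that $V[A]$ is generated by a set of size less than $\kappa$, and the first step applies.
\end{enumerate}

Several ingredients come from \cite{BG2}. These are the induction on $\kappa$, the separate treatment of small sets with their indices coded by a bounded set, the set of cardinals singularized in $V[A]$ (called $X_A$ there), and the recovery of $A$ from the positions of its initial segments in a well-order. That paper also locates points of $C_G$ by comparing $A$ with approximations, although with different ones. The diagonal intersection is of the kind used in proofs of the Prikry property, and generators of a hull are familiar from the theory of extenders. What shortens the proof is the use of generators in place of canonization, the approximations of step 2, and the division into cases in step 3.

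The sections are arranged as follows:
\begin{itemize}
\item Section 2 recalls the classical facts that we use and proves Lemma \ref{key}.
\item Section 3 treats sets of size less than $\kappa$.
\item Section 4 reduces arbitrary sets to subsets of $\kappa$.
\item Section 5 completes the proof of Theorem \ref{main}.
\item Section 6 applies Section 4 to fresh sets.
\item Section 7 lists two remaining problems.
\end{itemize}

\section{Preliminaries}

\subsection{Magidor-Radin forcing}

Let $\vec{U}=\langle U(\alpha,i)\mid\alpha\leq\kappa,\ i<\oU(\alpha)\rangle$ be a coherent sequence of normal measures with $\oU(\kappa)>0$. When $\oU(\alpha)>0$, put
$$\F(\alpha)=\bigcap_{i<\oU(\alpha)}U(\alpha,i).$$
This is a normal $\alpha$-complete filter on $\alpha$. We use the same forcing as \cite{BG2}, but we write the large sets of a condition as a single set.

\begin{definition}\label{forcing}
A condition in $\Mfor$ is a pair $p=\langle a_p,B_p\rangle$, where $a_p\subseteq\kappa$ is finite, $B_p\subseteq\kappa\setminus a_p$, and for each $\delta\in a_p\cup\{\kappa\}$:
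\begin{enumerate}
\item If $\oU(\delta)>0$, then $B_p\cap\delta\in\F(\delta)$.
\item If $\oU(\delta)=0$, then $B_p\cap\delta\subseteq\sup(a_p\cap\delta)$.
\end{enumerate}
We call $a_p$ the stem of $p$. A condition $q$ extends $p$, written $p\leq q$, if $a_p\subseteq a_q\subseteq a_p\cup B_p$ and $B_q\subseteq B_p$.
\end{definition}

Cutting $B_p$ at the points of $a_p$ gives the usual presentation. Fix a $V$-generic $G\subseteq\Mfor$ and let $C_G=\bigcup_{p\in G}a_p$. The following facts are the classical theory of the forcing \cite{Magidor,Radin,Mitchell}; see \cite[Section 5]{Gitik}. They hold for every value of $\oU(\kappa)$.

\begin{proposition}\label{facts}
\begin{enumerate}
\item Conditions with the same stem are compatible. The forcing is $\kappa^+$-cc and preserves cardinals.
\item (Prikry property) For each condition $p$ and sentence $\varphi$, some extension of $p$ with the same stem decides $\varphi$.
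\item $C_G$ is a club in $\kappa$, and each member of $\F(\kappa)$ contains a final segment of it. A condition $p$ is in $G$ iff $a_p\subseteq C_G\subseteq a_p\cup B_p$.
\item If $\delta<\kappa$ is a limit point of $C_G$, then $\oU(\delta)>0$, and $C_G\cap\delta$ is the club of a $V$-generic filter for $\mathbb{M}[\vec{U}\restriction(\delta+1)]$.
\item Suppose that $X\in V[G]$ and $X\subseteq\eta<\kappa$. Then $X\in V[C_G\cap\delta]$, where $\delta$ is the largest limit point of $C_G$ with $\delta\leq\eta$. If there is no such point, then $X\in V$.
\item If $\nu<\kappa$ is regular in $V$ and singular in $V[G]$, then $\nu\in C_G$.
\end{enumerate}
\end{proposition}

\subsection{Intermediate models and the induction}

For a set of ordinals $Y\in V[G]$, $V[Y]$ denotes the least transitive model of $ZFC$ which includes $V$ and has $Y$ as an element; see \cite[15.40--15.43]{Jech}. As usual, $X\in V[Y]$ iff $X\in L[x,Y]$ for some set of ordinals $x\in V$. Since cardinals are preserved, the size of a set does not depend on the intermediate model in which it is computed.

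We prove Theorem \ref{main} by induction on $\kappa$. Let $(IH)$ be the assumption that it holds for all coherent sequences whose maximal measurable is below $\kappa$. We use $(IH)$ only through the following immediate consequence of \ref{facts}(4),(5).

\begin{corollary}\label{bounded}
Assume $(IH)$. If $X\in V[G]$ and $X\subseteq\eta<\kappa$, then $V[X]=V[C']$ for some $C'\subseteq C_G\cap\eta$.
\end{corollary}

\subsection{Conditions with bounded stems}

For $\alpha<\kappa$ let
$$G_\alpha=\{p\in G\mid a_p\subseteq\alpha+1\}.$$
These sets increase with $\alpha$, and their union is $G$. If $\alpha<\beta$ and $C_G\cap(\alpha,\beta]=\emptyset$, then $G_\alpha=G_\beta$.

Each $G_\alpha$ is directed. Indeed, let $p,q\in G_\alpha$ and let $r\in G$ extend both. Since $B_r\subseteq B_p\cap B_q$, the pair $\langle a_p\cup a_q,B_p\cap B_q\rangle$ is a condition. It extends $p$ and $q$ and is extended by $r$, so it lies in $G_\alpha$.

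\begin{lemma}\label{key}
Let $\langle\Phi_\alpha\mid\alpha<\kappa\rangle\in V$, where each $\Phi_\alpha$ is a set of fewer than $\kappa$ atomic sentences of the forcing language. Then there is $\eta<\kappa$ such that for all $\alpha\in[\eta,\kappa)$, every sentence in $\Phi_\alpha$ is decided by a member of $G_\alpha$.
\end{lemma}

\begin{proof}
For a condition $q$ and $\gamma\in a_q$, call $q\restriction\gamma=\langle a_q\cap(\gamma+1),B_q\cap\gamma\rangle$ a \emph{lower part with top $\gamma$}. If $s=\langle a,B\rangle$ is such a lower part and $E\in\F(\kappa)$, then
$$s^\frown E=\langle a,\ B\cup(E\setminus(\gamma+1))\rangle$$
is a condition. Say that $s$ \emph{settles} $\varphi$ if $s^\frown E$ decides $\varphi$ for some $E\in\F(\kappa)$. In that case fix, in $V$, such a set $E(s,\varphi)$.

Let $E_\alpha$ be the intersection of the sets $E(s,\varphi)$, taken over all $\varphi\in\Phi_\alpha$ and all $s$ with top at most $\alpha$ which settle $\varphi$. As $\kappa$ is inaccessible, there are fewer than $\kappa$ of these sets, so $E_\alpha\in\F(\kappa)$. By normality and \ref{facts}(3), there is $\eta\in C_G$ with $C_G\setminus\eta\subseteq\Delta_{\alpha<\kappa}E_\alpha$.

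Fix $\alpha\in[\eta,\kappa)$ and $\varphi\in\Phi_\alpha$, and let $\gamma=\max(C_G\cap(\alpha+1))$. Given any condition $q$ with $\gamma\in a_q$, apply the Prikry property to $(q\restriction\gamma)^\frown\kappa$. It shows that we can shrink $B_q$ below $\gamma$ so that $q\restriction\gamma$ settles $\varphi$. By genericity, there is $q\in G$ with $\gamma\in a_q$ such that $s=q\restriction\gamma$ settles $\varphi$. Every point of $C_G$ above $\gamma$ is above $\alpha$, and so belongs to $E_\alpha\subseteq E(s,\varphi)$. By \ref{facts}(3), the condition $s^\frown E(s,\varphi)$ is in $G$, and hence in $G_\alpha$.
\end{proof}

\section{The proof for small sets}

\begin{proposition}\label{small}
Let $A\in V[G]$ be a set of ordinals with $|A|<\kappa$. Then there are $\eta<\kappa$, $X\subseteq\eta$ and $D\subseteq C_G\setminus\eta$ such that $V[A]=V[X,D]$.
\end{proposition}

\begin{proof}
By the $\kappa^+$-cc, $A$ is covered by a set of size $\kappa$ from $V$, so we may assume that $A\subseteq\kappa$. Let $\lambda=|A|+\aleph_0$. Take in $V$ a set of $\lambda$ names for ordinals below $\kappa$ whose values cover $A$. For a large regular $\chi$, take in $V$ a model $M\prec H_\chi$ of size $\lambda$ which has $\kappa$, $\Mfor$ and each of these names as elements. Let $T$ be the set of all names in $M$ that are forced to be ordinals below $\kappa$.

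For $Y\subseteq\kappa$, let $\cl(Y)$ be the closure of $Y$ under all functions $f:[\kappa]^{<\omega}\to\kappa$ which belong to $M$. This family of functions is in $V$, so $\cl(Y)\in V[Y]$. The set of values of names in $T$ is closed under these functions: if $f\in M$ and $\dot x_1,\dots,\dot x_n\in T$, then by elementarity $T$ has a name for $f(\{\dot x_1,\dots,\dot x_n\})$. Hence each element of $N=\cl(A)$ is the value of a name in $T$. In particular $|N|\leq\lambda$. Define
$$Y=\{\alpha\in N\mid\alpha\notin\cl(N\cap\alpha)\},\qquad I=\{\otp(N\cap\alpha)\mid\alpha\in A\}\subseteq\lambda^+.$$
We think of $Y$ as the set of generators of $N$. By induction on $\alpha\in N$ we have $\alpha\in\cl(Y)$, so $N=\cl(Y)$. Both $Y$ and $I$ are in $V[A]$, and $A$ can be read off from $N$ and $I$. Therefore $V[A]=V[Y,I]$.

Apply Lemma \ref{key} to the sets $\Phi_\alpha=\{\text{``}\dot x=\check\alpha\text{''}\mid\dot x\in T\}$. We may take the resulting $\eta<\kappa$ to be a cardinal above $\lambda$. We claim that $Y\setminus\eta\subseteq C_G$.

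Let $\alpha\in N\setminus C_G$ with $\alpha\geq\eta$; we show that $\alpha\notin Y$. Pick $\dot x\in T$ with value $\alpha$. For finite $b\subseteq\kappa$, let $f(b)=\xi$ if some condition with stem $b$ forces $\dot x=\check\xi$, and let $f(b)=0$ if there is no such $\xi$. By \ref{facts}(1) this defines a function, and $f\in M$. By the choice of $\eta$, some $p\in G_\alpha$ forces $\dot x=\check\alpha$. Since $a_p\subseteq C_G\cap(\alpha+1)$ and $\alpha\notin C_G$, we obtain
$$a_p\subseteq\alpha\quad\text{and}\quad f(a_p)=\alpha.$$
It remains to replace $a_p$ by a subset of $N$. Choose in $M$ a function $h:\kappa\to[\kappa]^{<\omega}$ such that $h(\xi)\subseteq\xi$ and $f(h(\xi))=\xi$ whenever $f$ sends some finite subset of $\xi$ to $\xi$. For each $k<\omega$, the map sending $\{\xi\}$ to the $k$-th element of $h(\xi)$, extended by $0$ where undefined, belongs to $M$. Thus $h(\alpha)\subseteq N\cap\alpha$. It follows that $\alpha=f(h(\alpha))\in\cl(N\cap\alpha)$, which proves the claim.

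Now let $D=Y\setminus\eta$, and let $X\subseteq\eta$ code the pair $\langle Y\cap\eta,I\rangle$.
\end{proof}

\begin{corollary}\label{smallcor}
Assume $(IH)$. Then the conclusion of Theorem \ref{main} holds whenever $|A|<\kappa$.
\end{corollary}

\begin{proof}
Take $\eta,X,D$ from \ref{small}. By \ref{bounded} there is $C_0\subseteq C_G\cap\eta$ with $V[X]=V[C_0]$. Since $\eta$ separates $C_0$ from $D$, we have $V[C_0\cup D]=V[X,D]=V[A]$.
\end{proof}

\section{The reduction to subsets of $\kappa$}

In this section $A\in V[G]$ is a subset of an arbitrary ordinal $\theta$, and $\dot A$ is a name for it. We do not assume $(IH)$.

\begin{definition}\label{approxdef}
Work in $V$. For $\alpha<\kappa$ and $\xi,\zeta<\theta$, let $\xi\sim_\alpha\zeta$ mean that for every finite $a\subseteq\alpha+1$,
$$\exists p\,(a_p=a\ \wedge\ p\Vdash\check\xi\in\dot A)\quad\Longleftrightarrow\quad\exists p\,(a_p=a\ \wedge\ p\Vdash\check\zeta\in\dot A).$$
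Let $r_\alpha(\xi)$ be the least ordinal in the $\sim_\alpha$-class of $\xi$, and let $Z_\alpha$ be the range of $r_\alpha$. In $V[A]$, define the approximations
$$A_\alpha=\{\xi<\theta\mid r_\alpha(\xi)\in A\}.$$
\end{definition}

The relation $\sim_\alpha$ has at most $2^{|\alpha|+\aleph_0}$ classes, so $|Z_\alpha|<\kappa$. If $\alpha<\beta$, then $\sim_\beta$ refines $\sim_\alpha$. The set $A_\alpha$ is computed from $A\cap Z_\alpha$ and $r_\alpha$.

\begin{lemma}\label{approx}
\begin{enumerate}
\item For each $\xi<\theta$, the equivalence $\xi\in A\leftrightarrow\xi\in A_\alpha$ holds for all sufficiently large $\alpha<\kappa$.
\item There is $\eta<\kappa$ such that $A_\alpha=A_\beta$ whenever $\eta\leq\alpha<\beta<\kappa$ and $C_G\cap(\alpha,\beta]=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
Say that $\xi$ is \emph{$\alpha$-decided} if a member of $G_\alpha$ decides ``$\check\xi\in\dot A$''. We first note:
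$$(*)\qquad\text{if $\xi\sim_\alpha\zeta$ and both are $\alpha$-decided, then }\ \xi\in A\leftrightarrow\zeta\in A.$$
Suppose, say, that $\xi\in A$ and $\zeta\notin A$. Since $G_\alpha$ is directed, a single $p\in G_\alpha$ forces both facts. As $\xi\sim_\alpha\zeta$, some condition with stem $a_p$ forces $\check\zeta\in\dot A$. This condition is compatible with $p$, a contradiction.

Apply Lemma \ref{key} to the sets $\Phi_\alpha=\{\text{``}\check\zeta\in\dot A\text{''}\mid\zeta\in Z_\alpha\}$. We get $\eta$ such that $r_\alpha(\xi)$ is $\alpha$-decided for all $\alpha\in[\eta,\kappa)$ and all $\xi<\theta$.

A fixed $\xi$ is $\alpha$-decided for all large $\alpha$, since $G=\bigcup_{\alpha<\kappa}G_\alpha$. So (1) follows by applying $(*)$ to $\xi$ and $r_\alpha(\xi)$. For $\alpha,\beta$ as in (2) we have $G_\alpha=G_\beta$, so both $r_\alpha(\xi)$ and $r_\beta(\xi)$ are $\alpha$-decided. Also $r_\alpha(\xi)\sim_\alpha\xi\sim_\alpha r_\beta(\xi)$. By $(*)$, $\xi\in A_\alpha$ iff $\xi\in A_\beta$.
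\end{proof}

\begin{proposition}\label{reduction}
\begin{enumerate}
\item There is $A'\subseteq\kappa$ with $V[A]=V[A']$.
\item Either such an $A'$ can be chosen bounded in $\kappa$, or $V[A]$ contains a subset of $C_G$ which is unbounded in $\kappa$.
\end{enumerate}
\end{proposition}

\begin{proof}
The set $Z=\bigcup_{\alpha<\kappa}Z_\alpha$ is in $V$ and has size at most $\kappa$. The sequence $\langle A_\alpha\mid\alpha<\kappa\rangle$ belongs to $V[A\cap Z]$, and by \ref{approx}(1) so does $A$. Thus $V[A]=V[A\cap Z]$, and an injection of $Z$ into $\kappa$ from $V$ gives (1).

For (2), suppose first that $\langle A_\alpha\mid\alpha<\kappa\rangle$ is eventually constant. Then $A=A_\alpha$ for some $\alpha$, so $V[A]=V[A\cap Z_\alpha]$. As $|Z_\alpha|<\kappa$, we can choose $A'$ bounded.

Otherwise, let $\eta$ be as in \ref{approx}(2). For $\alpha\in[\eta,\kappa)$, let $\alpha'$ be the least $\beta>\alpha$ with $A_\beta\neq A_\alpha$. Then $\alpha'\in C_G$. If not, since $C_G$ is closed, there is $\gamma\in[\alpha,\alpha')$ with $C_G\cap(\gamma,\alpha']=\emptyset$, and then $A_{\alpha'}=A_\gamma=A_\alpha$. So $\{\alpha'\mid\eta\leq\alpha<\kappa\}\in V[A]$ is an unbounded subset of $C_G$.
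\end{proof}

\section{The proof for an arbitrary set}

A large subset of $C_G$ has room to code any subset of $\kappa$.

\begin{lemma}\label{coding}
Let $A\subseteq\kappa$ be in $V[G]$, and suppose that $V[A]$ contains a subset of $C_G$ of size $\kappa$. Then $V[A]=V[C']$ for some $C'\subseteq C_G$.
\end{lemma}

\begin{proof}
Let $D\in V[A]$ be the closure in $\kappa$ of such a subset. Then $D\subseteq C_G$ and $\otp(D)=\kappa$. Let $\langle\nu_i\mid i<\kappa\rangle$ be the increasing enumeration of the limit points of $D$ below $\kappa$, and put
$$C'=D\setminus\{\nu_i\mid i\in\kappa\setminus A\}\in V[A].$$
No isolated point of $D$ was removed, so $C'$ has the same limit points as $D$. Hence $\langle\nu_i\mid i<\kappa\rangle\in V[C']$, and $A=\{i<\kappa\mid\nu_i\in C'\}\in V[C']$.
\end{proof}

If there is no such subset, then the sizes of the subsets of $C_G$ in $V[A]$ are bounded below $\kappa$.

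\begin{lemma}\label{gap}
Let $A\in V[G]$ be a set of ordinals, and suppose that $V[A]$ contains no subset of $C_G$ of size $\kappa$. Then there is an infinite cardinal $\mu<\kappa$ such that each subset of $C_G$ in $V[A]$ has size at most $\mu$.
\end{lemma}

\begin{proof}
Let $S\in V[A]$ be the set of all $\nu<\kappa$ which are regular in $V$ and singular in $V[A]$. By \ref{facts}(6), $S\subseteq C_G$, so $\mu=|S|+\aleph_0<\kappa$.

Let $D\subseteq C_G$ be in $V[A]$. Cut $D$ into consecutive blocks of order type $\omega$, with a finite remainder. The supremum of a block has cofinality $\omega$ in $V[A]$, and it is measurable in $V$ by \ref{facts}(4). So it belongs to $S\cup\{\kappa\}$. Different blocks have different suprema, hence $|D|\leq\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We argue by induction on $\kappa$, so assume $(IH)$. By \ref{reduction}(1), we may assume that $A\subseteq\kappa$. By \ref{coding} and \ref{gap}, we may assume that there is an infinite $\mu<\kappa$ which bounds the size of every subset of $C_G$ in $V[A]$. By \ref{reduction}(2) and \ref{bounded}, we may assume that some $D\subseteq C_G$ in $V[A]$ is unbounded in $\kappa$. Then $|D|\leq\mu$. In view of \ref{smallcor}, it is enough to find a set of ordinals $A^*$ with $|A^*|\leq\mu$ and $V[A^*]=V[A]$.

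Let $\alpha\in D$. By \ref{bounded}, $V[A\cap\alpha]=V[Y]$ for some $Y\subseteq C_G$. Since $Y\in V[A]$, we have $|Y|\leq\mu$. Moreover, $A\cap\alpha\in L[x_\alpha,Y]$ for some set of ordinals $x_\alpha\in V$. Let $\rho$ exceed the ranks of all the $x_\alpha$, and let $x\in V$ be a set of ordinals coding the $V_\rho$ of the ground model. Then $V[A]$ satisfies
$$\forall\alpha\in D\ \exists Y\subseteq\kappa\ \big(|Y|\leq\mu\ \wedge\ A\cap\alpha\in L[x,Y]\big).$$
Working in $V[A]$, choose a witness $Y_\alpha$ for each $\alpha\in D$. Let $\beta_\alpha$ be the position of $A\cap\alpha$ in the canonical well-order of $L[x,Y_\alpha]$. Using G\"odel pairing, code the sequence $\langle\langle Y_\alpha,\beta_\alpha\rangle\mid\alpha\in D\rangle$ by a set of ordinals $A^*\in V[A]$ of size at most $\mu$. From $x$ and $A^*$ we can compute $\langle A\cap\alpha\mid\alpha\in D\rangle$, and the union of this sequence is $A$. Thus $V[A^*]=V[A]$.
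\end{proof}

\begin{remark}
The sets $Y_\alpha$ chosen in $V[A]$ need not be subsets of $C_G$; only their size matters. This is why we never have to recognize subsets of $C_G$ inside $V[A]$, or to merge them, as is done in \cite[Section 4]{BG2}.
\end{remark}

\section{Fresh sets}

A set $A\subseteq\theta$ is a \emph{fresh} subset of $\theta$ if $A\notin V$ but $A\cap\xi\in V$ for all $\xi<\theta$. The approximations of Section 4 also give a short proof of the following result from \cite[Section 6]{BG2}. It was not used above.

\begin{theorem}[Benhamou-Gitik]
If $V[G]$ contains a fresh subset of $\theta$, then $\cf^{V[G]}(\theta)=\omega$.
\end{theorem}

\begin{proof}
We argue by induction on $\kappa$. Let $A\subseteq\theta$ be fresh, so that $\theta$ is a limit ordinal. Let $\langle A_\alpha\mid\alpha<\kappa\rangle$ and $\eta$ be as in \ref{approx}. If this sequence is eventually constant, then $V[A]$ is generated by a bounded subset of $\kappa$. In that case \ref{facts}(4),(5) and the induction hypothesis finish the proof.

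Otherwise, pick $\eta=\alpha_0<\alpha_1<\cdots$ below $\kappa$ with $A_{\alpha_n}\neq A_{\alpha_{n+1}}$ for all $n$. Suppose that $\cf^{V[G]}(\theta)>\omega$. Then there is $\xi<\theta$ with $A_{\alpha_n}\cap\xi\neq A_{\alpha_{n+1}}\cap\xi$ for all $n$. Since $r_\alpha(\zeta)\leq\zeta$ always holds, the sequence $\langle A_\alpha\cap\xi\mid\alpha<\kappa\rangle$ is computed from $A\cap\xi$, and so it lies in $V$.

In $V$, let $\beta_0=\eta$, and let $\beta_{n+1}$ be the least $\beta>\beta_n$ with $A_\beta\cap\xi\neq A_{\beta_n}\cap\xi$. Inductively, $\beta_n$ exists and $\beta_n\leq\alpha_n$. As in the proof of \ref{reduction}(2), each $\beta_{n+1}$ is in $C_G$. So $\sup_n\beta_n$ is measurable in $V$ and has cofinality $\omega$ in $V$, a contradiction.
\end{proof}

\section{Open problems}

Theorem \ref{main} provides a generator for each intermediate model, but it does not describe the forcing which adds that generator. So the classification problem of \cite[Section 7]{BG2} remains.

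\begin{question}
Which forcing notions produce the models $V[C']$ for $C'\subseteq C_G$?
\end{question}

The proof of Proposition \ref{small} uses the fact that a stem is a finite set of ordinals. In the version of Radin forcing built from measure sequences, a stem carries more information than its ordinals, and we have not treated that version.

\begin{question}
For Radin forcing built from measure sequences, is each intermediate model of $ZFC$ generated by a subset of the Radin club?
\end{question}

\begin{thebibliography}{99}

\bibitem{BG0} T. Benhamou and M. Gitik, \emph{Sets in Prikry and Magidor generic extensions}, Ann. Pure Appl. Logic \textbf{172} (2021), 102926.

\bibitem{BG1} T. Benhamou and M. Gitik, \emph{Intermediate models of Magidor-Radin forcing. I}, Israel J. Math. (2022), doi:10.1007/s11856-022-2335-1.

\bibitem{BG2} T. Benhamou and M. Gitik, \emph{Intermediate models of Magidor-Radin forcing-Part II}, Ann. Pure Appl. Logic \textbf{173} (2022), 103107; arXiv:2105.11700.

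\bibitem{BTW} T. Benhamou, S. Thei and B.-Z. Weltsch, \emph{On the intermediate models of strongly compact Prikry forcing}, arXiv:2605.09161 (2026).

\bibitem{Gitik} M. Gitik, \emph{Prikry-type forcings}, Handbook of Set Theory (M. Foreman and A. Kanamori, eds.), Springer, 2010, pp.~1351--1447.

\bibitem{GKK} M. Gitik, V. Kanovei and P. Koepke, \emph{Intermediate models of Prikry generic extensions}, preprint, 2010.

\bibitem{Jech} T. Jech, \emph{Set Theory}, third millennium edition, Springer, 2003.

\bibitem{KK} V. Kanovei and P. Koepke, \emph{Degrees of subsets of the measurable cardinal in Prikry generic extensions}, preprint, 2007.

\bibitem{Magidor} M. Magidor, \emph{Changing cofinality of cardinals}, Fund. Math. \textbf{99} (1978), 61--71.

\bibitem{Mitchell} W. Mitchell, \emph{How weak is a closed unbounded ultrafilter?}, Logic Colloquium '80, North-Holland, 1982, pp.~209--230.

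\bibitem{Radin} L. B. Radin, \emph{Adding closed cofinal sequences to large cardinals}, Ann. Math. Logic \textbf{22} (1982), 243--261.

\end{thebibliography}
\end{document}
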